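\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\C}{\mathbb C}
\newcommand{\calB}{\mathcal B}
\newcommand{\calG}{\mathcal G}
\newcommand{\calF}{\mathcal F}
\newcommand{\bm}{\mathbf m}
\newcommand{\bone}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\old}{\operatorname{old}}
\newcommand{\new}{\operatorname{new}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Stirring a plane full of sand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
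A unit disc moves along a Brownian path and pushes aside a continuum of point-like grains that initially fill the plane. This is the Brownian earthworm of Burdzy, Chen and Pal, in the critical dimension two. It is proved that the grains stay evenly spread on the scale of their displacements and yet are compacted into point-like clumps. At time $t$, the mass of the clump that contains a given grain, divided by $\sqrt{\log t}$, converges in distribution. The limit is identified, with explicit constants. On the local time scale, the mass spectrum of the clumps solves Smoluchowski's coagulation equation with constant kernel, in which the time derivative is replaced by a derivative of order $1/2$. The distribution of mass inside a clump is also determined.
\end{abstract}

\maketitle

\section{Introduction}

A stick that wanders through sand, or an earthworm that wanders through soil, moves only the grains that it touches. One would like to know what this does to the medium in the long run. Burdzy, Chen and Pal \cite{BCP} represented the earthworm by a ball moving as a Brownian motion and the grains by points, and they asked whether the soil is compacted or remains evenly spread. They proved that in a large three-dimensional torus the distance between two grains does not converge to 0. Burdzy \cite{B} studied a closely related model with two spherical grains and a point-like stirrer. He proved that the two grains are asymptotically independent on the large scale, and he proposed this as the main step towards the analysis of many grains.

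We will answer the question of \cite{BCP} in the plane, for all grains at once. The plane is the only Euclidean space in which the question needs no torus, because every grain is pushed again and again. It is also the critical case. The Lyapunov exponent that governs the distance between nearby grains is equal to 0 \cite[Prop.~2.3]{BCJ}, and this is the reason given in \cite{BCP} for leaving dimension two open.

The answer has two parts. On the scale of their displacements the grains move independently, as \cite{B} suggests, and the soil stays uniform. On smaller scales the soil is compacted. By time $t$ a typical grain belongs to a clump with mass of order $\sqrt{\log t}$, and most of this mass lies within distance $\exp(-c\sqrt{\log t})$ from the grain. No two grains ever meet, and clumps keep forming and falling apart. We will find the limit law of the mass of a clump, and a law of large numbers for the whole population of clumps. Information on two grains does not determine these laws. The main technical difficulty is that a clump is built from encounters which have vanishing probability for any given pair of grains, and one has to control the rest of the soil conditionally on such an encounter.

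Here is the related work known to us. For smooth random flows, fractal and point-like concentration of mass are associated with the two signs of the top Lyapunov exponent; see \cite{BGH}. Weak synchronization of some isotropic flows with zero exponent was proved in \cite{CGS}. We do not know of an earlier limit law for cluster masses in a flow with zero exponent. The classical Smoluchowski equation was derived for Brownian particles with a built-in coagulation rule in \cite{LN,HR}. Our model has no such rule. The integral equation \eqref{psi} appears in the theory of super-Brownian motion with a single point catalyst \cite{DF}. The map $z+1/\bar z$, which is our main tool, is the classical solution for potential flow past a cylinder, and its use as a harmonic coordinate is standard in homogenization. The idea that a close pair aligns with the tangent to the disc comes from the work on the derivative of the reflected flow; see \cite{BCJ,BCP} and the references there. Our results concern the plane, and they do not settle the conjectures of \cite{BCP} about tori.

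Section \ref{prelim} describes the model and Section \ref{main} states the results. Section \ref{mart} introduces the basic martingales, and Section \ref{clt} contains an invariance principle. Encounters of two and of three grains are estimated in Sections \ref{two} and \ref{three}. The rate of coagulation is computed in Section \ref{rate}. The main theorems are proved in Sections \ref{limit} and \ref{usual}.

\section{Preliminaries}\label{prelim}

\subsection{The model}
We identify the plane with $\C$. The open disc with center $x$ and radius $r$ is $\calB(x,r)$, and $|K|$ is the area of a set $K$. The center of the earthworm is a standard planar Brownian motion $B$, with filtration $(\calF_t)$. For $|z-B_0|\ge1$ let $(Z^z,L^z)$ solve the Skorokhod equation
\[
Z^z_t=z-B_t+\int_0^t Z^z_s\,dL^z_s,\qquad |Z^z_t|\ge1,
\]
where $L^z$ is continuous, non-decreasing, starts from 0 and increases only when $|Z^z|=1$. The solution is a deterministic function of $(z,B)$, continuous for locally uniform convergence \cite{LS,Sa}. The position of the grain that started from $z$ is
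\[
X^z_t=Z^z_t+B_t=z+\int_0^tZ^z_s\,dL^z_s .
\]
In the theorems $B_0=0$, and the soil at time $t$ is the measure
\[
\mu_t(K)=\big|\{z:|z|\ge1,\ X^z_t\in K\}\big| .
\]
In Sections \ref{mart}--\ref{three} the initial positions of the earthworm and of the grains are arbitrary. Hence the lemmas proved there may be applied conditionally at stopping times, and we will do so without comment.

\subsection{The clock}
As in \cite{B}, it is natural to measure time by local time. We need one clock for all grains, so we let
\[
A_t=\int_0^t(1+|B_s|^2)^{-2}ds,\qquad \sigma_u=\inf\{t:A_t\ge u\}.
\]
We will see that $A$ is asymptotic to the local time of any grain. The process $B_{\sigma_u}$ is Brownian motion on the Riemann sphere, so its distributions are tight in $\C$. By the Kallianpur--Robbins law \cite{KR},
\begin{equation}\label{KR}
2A_t/\log t\ \text{ converges in distribution to the exponential law with mean 1},
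\end{equation}
uniformly for $B_0$ in a compact set.

We will use Garsia's lemma \cite[Ch.~VI]{DM}: if $I$ is a continuous adapted increasing process starting from 0 and $\E(I_\infty-I_S\mid\calF_S)\le\E(\xi\mid\calF_S)$ for all stopping times $S$, then $\|I_\infty\|_p\le p\|\xi\|_p$ for $p\ge1$. Constants $c,C$ may change from line to line.

\section{Main results}\label{main}

Let $\kappa=2\log2$ and $c_*=\sqrt{\pi/\log 2}$. For $\lambda\ge0$ let $\psi_t(\lambda)$ be the continuous solution of
\begin{equation}\label{psi}
\psi_t(\lambda)=\lambda-c_*\int_0^t\frac{\psi_s(\lambda)^2}{\sqrt{t-s}}\,ds .
\end{equation}
Picard iteration gives a unique local solution, smooth in $\lambda$. It is non-negative by the Feynman--Kac formula for Brownian local time. Hence it is bounded by $\lambda$ and exists for all $t$. For $h\ge0$ let
\begin{equation}\label{u}
u(t,h,\lambda)=1-2c_*\int_0^t\frac{e^{-h^2/(2\kappa(t-s))}}{\sqrt{t-s}}\,
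\psi_s(\lambda)\,\partial_\lambda\psi_s(\lambda)\,ds .
\end{equation}
Note that $u(t,0,\lambda)=\partial_\lambda\psi_t(\lambda)$.

\begin{theorem}\label{T1}
(i) For $t>0$ and $h\ge0$ there is a finite random variable $\bm(t,h)\ge0$ with $\E e^{-\lambda\bm(t,h)}=u(t,h,\lambda)$. It has the law of $\sqrt t\,\bm(1,h/\sqrt t)$. Moreover, $\bm(1,0)>0$ a.s.\ and $\E\bm(1,0)=4c_*$.

Now fix $t,h>0$, write $\mu=\mu_{\sigma_{Nt}}$, and let
\[
\mathcal M_N(x)=N^{-1/2}\mu\big(\calB(x,e^{-h\sqrt N})\big).
\]

(ii) For every $z$, the random variables $\mathcal M_N(X^z_{\sigma_{Nt}})$ converge in distribution to $\bm(t,h)$ as $N\to\infty$.

(iii) If $\varphi$ is continuous with compact support in $\C$ and $F$ is bounded and continuous, then, in probability as $N\to\infty$,
\[
\frac1N\int\varphi\big(x/\sqrt N\big)\,F(\mathcal M_N(x))\,\mu(dx)\to\E F(\bm(t,h))\int_\C\varphi(x)\,dx .
\]
\end{theorem}

With $F=1$, part (iii) says that the soil is uniform on the scale $\sqrt N$. The same statement also shows that the soil is compacted.

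\begin{corollary}\label{cor}
For every $\eps>0$ there exist $h,c>0$ with the following property. With probability tending to 1, all but $\eps N$ of the $\mu_{\sigma_N}$-mass of $\calB(0,\sqrt N)$ can be covered by $\sqrt N/c$ discs of radius $e^{-h\sqrt N}$, while no $c\sqrt N$ such discs cover more than $\eps N$ of it.
\end{corollary}

The next theorem uses the usual clock. It includes the case $h=0$, which shows that a clump is a well defined object: a wide range of radii gives the same mass.

\begin{theorem}\label{T2}
Let $N=\frac12\log t$ and suppose that $r_t=o(N^{1/4})$ and $N^{-1/2}\log(1/r_t)\to h\in[0,\infty)$ as $t\to\infty$. Let $\mathcal E$ be an independent exponential random variable with mean 1. Then for every $z$, the random variables $N^{-1/2}\mu_t(\calB(X^z_t,r_t))$ converge in distribution to $\bm(\mathcal E,h)$. In particular, for every fixed $r>0$,
\[
\frac{\mu_t(\calB(X^z_t,r))}{\sqrt{\log t}}\ \text{ converges in distribution to }\ \sqrt{\mathcal E/2}\;\bm(1,0).
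\]
\end{theorem}

A clump is seen from its grains with a bias proportional to its mass. So the rescaled number density of clumps with mass in $dm$ is $n_t(dm)=m^{-1}\P(\bm(t,0)\in dm)$, and $\psi_t(\lambda)=\int(1-e^{-\lambda m})\,n_t(dm)$. In terms of this transform, Smoluchowski's equation with constant kernel is $\partial_t\psi=-c\,\psi^2$. Equation \eqref{psi} says that
\[
\partial_t^{1/2}\psi=-\frac{\pi}{\sqrt{\log 2}}\,\psi^2,\qquad\psi_0(\lambda)=\lambda,
\]
where $\partial_t^{1/2}$ is the Caputo derivative.

The following informal picture may help with reading the proofs. Call minus the logarithm of the distance between two grains their depth. All depths in a clump are moved by the same driftless Brownian motion, and a pair is released when its depth returns to 0. A clump therefore works like a stack. It picks up other clumps at depth 0, and it releases them, intact, in the reverse order. The height of the stack at time $N$ has order $\sqrt N$, and its memory produces the fractional derivative. This picture was suggested by Warren's construction of sticky Brownian motion \cite{W}.

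\section{Martingales and local time}\label{mart}

We drop the superscript $z$ and mark a second grain with a prime. Let
\[
Y=X+1/\ol Z .
\]
We have $dZ=-dB+Z\,dL$, and $\ol Z=1/Z$ on the unit circle. Since $1/z$ is holomorphic, It\^o's formula gives
\begin{equation}\label{Y}
d\ol Y=Z^{-2}\,dB,\qquad |Y-X|\le1 .
\end{equation}
For two distinct grains put
\[
U=X-X',\qquad \omega=\frac{U}{\ol U\,ZZ'},\qquad M=\ol Y-\ol{Y'}=\ol U(1-\omega).
\]
Then $M=\Phi(Z)-\Phi(Z')$, where $\Phi(re^{i\theta})=(r+1/r)e^{-i\theta}$. It follows that
\begin{equation}\label{MU}
c\min(|U|,|U|^2)\le|M|\le2|U|,\qquad \big||M|/|U|-1\big|\le1/|Z| .
\end{equation}
By \eqref{Y}, $M$ is a time change of planar Brownian motion, so it never vanishes. Hence $U\ne0$, $|\omega|\le1$ and $\omega\ne1$ at all times. The process $\log|M|$ is a local martingale, and
\begin{equation}\label{a}
d\log M=a\,dB,\qquad a=-\Big(\frac1Z+\frac1{Z'}\Big)\frac{\omega}{1-\omega}.
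\end{equation}

\begin{lemma}\label{loc}
Let $T$ be a finite stopping time.

(i) For bounded $f\ge0$, the quantities $\E\int_0^Tf(|Z_t|)\,dt$ and $2\E L_T\int_1^\infty f(r)r\,dr$ differ by at most $2\int_1^\infty f(r)r\log r\,dr$.

(ii) $\E L_T$ differs from $\E L'_T$ by at most $2\E\sup_{t\le T}\log(1+|U_t|)$, and from $\E A_T$ by at most $2\E\sup_{t\le T}\log(2+|X_t|)$.

(iii) If $T\le\sigma_u$ then $\|L_T\|_p\le C_p(u+\log(2+|X_0|))$ for all $p\ge1$.
\end{lemma}

\begin{proof}
For (i), apply It\^o's formula to $F(|Z|)$, where $F(1)=0$ and $rF'(r)=2\int_r^\infty f(s)s\,ds$. For (ii), note that $\log|Z|-L$ and $\frac12\log(1+|B|^2)-A$ are local martingales. Also, $|\log|Z/Z'||\le\log(1+|U|)$, and $\log|Z|$ differs from $\frac12\log(1+|B|^2)$ by at most $\log(2+|X|)$. Since $|X_t|\le|X_0|+L_t$, part (ii) and Garsia's lemma give $\|L_T\|_p\le p\|u+2\log(2+|X_0|+L_T)\|_p$. After localization this implies (iii).
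\end{proof}

The coefficient $a$ is unbounded. Its size is controlled by an exact identity.

\begin{lemma}\label{dilog}
For every finite stopping time $T$, we have $\E\int_0^T|a|^2dt\le C+\log2\cdot\E(L_T+L'_T)$.
\end{lemma}

\begin{proof}
Let $\xi=\log(1-\omega)$, with the principal branch, and $\phi=\arg U$. The process $\phi$ has finite variation. Write $\simeq$ for equality up to local martingales. We have $d\Im\xi=\Im(a\,dB)+d\phi$, so
\[
d(\Im\xi)^2\simeq|a|^2dt+2\Im\xi\,d\phi .
\]
The dilogarithm $\mathrm{Li}_2(\omega)=\sum_k\omega^k/k^2$ is holomorphic off $[1,\infty)$ and $\omega\,\mathrm{Li}_2'(\omega)=-\xi$. Since $d\log\omega\simeq2i\,d\phi-dL-dL'$, we obtain
\[
d\Re\mathrm{Li}_2(\omega)\simeq2\Im\xi\,d\phi+\Re\xi\,(dL+dL').
\]
Subtracting,
\[
d\big((\Im\xi)^2-\Re\mathrm{Li}_2(\omega)\big)\simeq|a|^2dt-\log|1-\omega|\,(dL+dL').
\]
The process on the left is bounded and $|1-\omega|\le2$.
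\end{proof}

For a family of at most three grains, let $O_T$ be the largest of the quantities $\sup_{t\le T}|Y^i_t-Y^i_0|$ and $\sup_{t\le T}|\log|M^{ij}_t/M^{ij}_0||$. The last two lemmas, Garsia's lemma and the Burkholder--Davis--Gundy inequality give, for $p\ge1$,
\begin{equation}\label{osc}
\E O_T^{2p}\le C_p\Big(1+\sum_i\E(L^i_T)^p\Big).
\end{equation}
In particular, $\log|M|$ stopped at $\sigma_u$ is a square integrable martingale.

\section{Invariance principle}\label{clt}

Let $\zeta_t$ be the position of $Z$ at its last visit to the unit circle before time $t$. Put
\[
b=\frac{2\zeta^2}{Z(Z^2+\zeta^2)},\qquad S_t=-\Re\int_0^tb\,dB,
\]
with $b=0$ before the first visit. Note that $b$ is the value of $a$ for an infinitely close pair with $U$ parallel to $i\zeta$.

Let $\gamma_u$ be the inverse of $L$. We claim that
\begin{equation}\label{kappa}
\E\int_0^{\gamma_u}|b|^2dt=\kappa u .
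\end{equation}
We use the exit system formula, normalized as in \cite[Sect.~4]{B}. The law of excursions from the point 1 has occupation density $\pi^{-1}(|z|^2-1)/|z-1|^2$. After the substitution $w=1/z$, the left hand side of \eqref{kappa} is $u$ times
\[
\frac4\pi\int_{|w|<1}\frac{|w|^2}{|1+w^2|^2}\,\frac{1-|w|^2}{|1-w|^2}\,dw=8\int_0^1\frac{r^3\,dr}{1+r^4}=2\log2 .
\]
The angular integral was computed by expanding the two Poisson kernels in Fourier series.

\begin{lemma}\label{lin}
Let $\eps_N\to0$ and let $\varrho$ be the first time when $|M|\ge\eps_N$. For fixed $t$, uniformly over initial states with $|X_0|\le N^2$,
\[
\E\int_0^{\varrho\wedge\sigma_{Nt}}|a-b|^2ds=o(N).
\]
\end{lemma}

\begin{proof}
{\it Step 1}. Let $Z_0=1$ and let $Z'_0\to1$ along a sequence. Then $(Z',L')\to(Z,L)$ locally uniformly. We will show that, a.s., $a_s\to b_s$ for almost every $s$. The argument is close to that of \cite[Lem.~2.1]{BCP}.

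Let $P=Z+Z'$ and $\vartheta=\arg(U/P)$. Direct computation gives
\[
d\phi=-\tfrac12|P/U|\sin\vartheta\,(dL-dL'),\qquad|Z|^2-|Z'|^2=|UP|\cos\vartheta .
\]
So $\cos\vartheta\,(dL-dL')\le0$, and hence $\sin2\vartheta\,d\phi\ge0$. In words, the line spanned by $U$ can only turn towards the line perpendicular to $P$.

Fix $s$ with $|Z_s|>1$ and let $s_0$ be the last visit of $Z$ to the circle before $s$. A.s., $L$ is not constant on any interval $[s_0-\eps,s_0]$. Given a small $\alpha>0$, choose $\eps$ so that $|Z-\zeta_s|<\alpha$ on $[s_0-\eps,s_0+\eps]$. Far along the sequence, $\arg P$ is within $3\alpha$ of $\arg\zeta_s$ on this interval, both processes hit the circle during $[s_0-\eps,s_0]$, and neither hits it during $[s_0+\eps,s]$. Thus $|Z|=|Z'|$ at some time in $[s_0-\eps,s_0]$, and at that time $U\perp P$. By the turning property, $\phi$ remains within $3\alpha$ of $\arg\zeta_s+\pi/2$, modulo $\pi$, until time $s$. Therefore $U_s/\ol U_s\to-\zeta_s^2$, and $a_s\to b_s$ by \eqref{a}.

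{\it Step 2}. Fix $u$. Lemma \ref{loc}(ii) and the bound $|U|\le|U_0|+L+L'$ show first that $\E L'_{\gamma_u}$ is bounded and then that it converges to $u$. Let $\|\cdot\|$ be the norm in $L^2(d\P\times dt)$ on $[0,\gamma_u]$. By Lemma \ref{dilog} and \eqref{kappa}, $\limsup\|a\|^2\le C+\|b\|^2$. By Step 1, $a\to b$ weakly. Hence $\limsup\|a-b\|^2\le C$, where $C$ does not depend on $u$.

By rotation invariance and \eqref{MU}, for large $N$ each interval $[\gamma_{ku},\gamma_{(k+1)u}]$ that begins before $\varrho\wedge\sigma_{Nt}$ contributes at most $2C$ to the conditional expectation of the integral. The expected number of these intervals is at most $1+C(Nt+\log N)/u$. The time before $\gamma_0$ contributes $O(1)$, by Lemmas \ref{loc}(ii) and \ref{dilog}. Finally, let $u\to\infty$.
\end{proof}

The next lemma is the counterpart of \cite[Thms.~3.1, 3.2]{B} for point-like grains, with the processes $S^i$ added.

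\begin{lemma}\label{IP}
Consider a fixed number of grains such that $|X^i_0|\le N^2$ and $M^{ij}_0/\sqrt N$ has a non-zero limit for $i\ne j$. The processes $N^{-1/2}(Y^i_{\sigma_{Nt}}-Y^i_0)$ and $N^{-1/2}S^i_{\sigma_{Nt}}$ converge jointly to independent Brownian motions. The former limits are standard planar Brownian motions and the latter are linear, with variance $\kappa t$.
\end{lemma}

\begin{proof}
By Lemma \ref{loc}, the increments of $L^i-A$ over successive intervals of $A$-length $\eps N$ have conditional means $O(\log N)$ in $L^1$, and second moments $O(\eps^2N^2)$. Hence $L^i_{\sigma_{Nt}}/N\to t$ in probability.

For one grain, the brackets are integrals of $|Z|^{-4}$, $|b|^2$ and $-Z^{-2}\bar b$. Apply the ergodic theorem to the successive intervals of unit local time. The three integrals grow at rates $1$, $\kappa$ and $0$ per unit of local time, by Lemma \ref{loc}(i), \eqref{kappa} and rotation invariance. The initial position does not matter, again by rotation invariance and Lemma \ref{loc}(i).

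Now consider the cross brackets for $i\ne j$, up to the first time when some $|M^{ij}|$ falls to $\eps\sqrt N$. For fixed $K\ge3$ and large $N$, at each moment $|Z^i|\ge K$ or $|Z^j|\ge K$. On $\{|Z|\ge K\}$ we have $|b|\le|Z|^{-2}$, and the integral of $|Z|^{-4}$ over these times has mean at most $CN/K^2+C$. By the Cauchy--Schwarz inequality the cross brackets are $o(N)$. The martingale central limit theorem gives convergence up to this stopping time. Independent planar Brownian motions do not meet, so we may let $\eps\to0$.
\end{proof}

\section{Two grains}\label{two}

Let $g(x)=1+\log(1/x)$ for $0<x\le1$ and $g(x)=x^{-5/2}$ for $x\ge1$. The function $g(|x|)$ is integrable over $\C$.

\begin{lemma}\label{pot}
If $r\ge1$, $T\le\sigma_u$ is a stopping time and $u+\log(2+|X_0|)\le Kr^2$, then
\[
\E\log^+(r/|M_T|)\le\log^+(r/|M_0|)+C_K(1+|M_0|/r)^{-4}.
\]
\end{lemma}

\begin{proof}
Let $M^*=\sup_{t\le T}|M_t-M_0|$. By \eqref{osc} and Lemma \ref{loc}(iii), $\|M^*\|_{10}\le C_Kr(1+|M_0|/r)^{1/2}$. The difference between $\log^+(r/|M|)$ and $\log(|M|\vee r)$ is a martingale. So for $|M_0|\le2r$ the expected increment is at most $\E M^*/r$. For $|M_0|>2r$ we start at the hitting time of $\{|M|=r\}$ and obtain the bound $(2/r)\E(M^*;M^*\ge|M_0|/2)$.
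\end{proof}

\begin{lemma}\label{step}
If $\log|M|$ stays in an interval of length $l$ and $|M|\le r$ up to a stopping time $T$, then $\E L_T\le C(1+l)^2(1+r^2)$.
\end{lemma}

\begin{proof}
It suffices to prove that $\E L_T\le C(1+|M_0|^2)$ when $T$ is the first time that $\log|M|$ has moved by 1, because $C(1+l)^2$ such steps are needed on average. For this $T$ we have $\E\int_0^T|a|^2dt\le1$. By \eqref{a}, $|a|\ge|2Z-U|/(2|ZZ'|^2)$, and we know that $|\ol U-M|\le2$. If $|M_0|\ge20$ then $|U|\ge5$ up to time $T$, and $|a|\ge c/|M_0|$ whenever $|Z|\le2$. If $|M_0|<20$ then $|U|\le57$, and $|a|\ge c$ whenever $30\le|Z|\le31$. In both cases Lemma \ref{loc}(i) finishes the proof.
\end{proof}

Two grains at distance $R$ reach depth $R$ with probability of order $1/R$. The next lemma shows that conditioning on this rare event does not make any of our martingales large.

\begin{lemma}\label{wt}
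Let $R\ge2$ and consider at most three grains that start in $\calB(0,R^5)$. For the first two of them let $V=\log(R/|M|)$ and $W=V\vee1$, and assume that $W_0\le R$. Let $T$ be a stopping time with $O_T\le R^5$. Suppose that either (a) $T\le\sigma_{R^2}$, or (b) $1\le V\le R$ on $[0,T]$. Then
\[
\E(W_TO_T^2)\le CW_0R^2 .
\]
\end{lemma}

\begin{proof}
We cut $[0,T]$ into steps. A step that starts with $V=v\ge1$ has level $v$ and ends when $V\in\{v/2,2v\}$. A step that starts with $V<1$ has level $1/2$ and ends when $V=1$. There are at most two possible levels in each dyadic interval. Let $n_v$ be the number of steps of level $v$.

For stopping times $S\le S'\le T$ we have $\E(W_{S'}\mid\calF_S)\le CW_S$. This follows from Lemma \ref{pot} in case (a), and from optional stopping in case (b). Hence $\P(n_v\ge1)\le CW_0/v$. While the level is at least 1, it performs a random walk that goes up with probability $1/3$. In case (b) there are no steps of level $1/2$. In case (a), the conditional expectation of their number after any stopping time is bounded, by Doob's upcrossing inequality for the interval $[1/2,1]$ and Lemma \ref{pot}. So the conditional expectation of the number of further steps of level $v$ is always bounded by a constant. It follows that $\P(n_v\ge i)\le C\theta^i\P(n_v\ge1)$ for an absolute $\theta<1$.

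The oscillation during a step of level $v\in[1,2R]$ has conditional second moment at most $Cs_v^2$, where
\[
s_v=v(1+Re^{-v/2})+\log R .
\]
This follows from Lemmas \ref{step} and \ref{loc}(ii), and \eqref{osc}. Other levels occur only in case (a), and for them we may take $s_v=R$. For $v>2R$ the process $V$ has to rise from $v/2$ to $v$ before $\sigma_{R^2}$, so \eqref{osc} improves our bound to $\P(n_v\ge1)\le C(W_0/v)(R/v)^2$. At the end of a step of level $v$ the conditional mean of $W_T$ is at most $Cv$. Minkowski's inequality for the measure $W_T\,d\P$ now gives
\[
\E(W_TO_T^2)^{1/2}\le C\sum_{v,i}\big(v\P(n_v\ge i)\big)^{1/2}s_v
\le CW_0^{1/2}\Big(\sum_{v\le2R}s_v+\sum_{v>2R}\frac{R^2}v\Big)\le CW_0^{1/2}R .\qedhere
\]
\end{proof}

\begin{lemma}\label{soj}
Suppose that $|X_0|\le N$, let $g_0=g(|M_0|/\sqrt N)$ and $T=\sigma_{KN}\wedge\inf\{t:|X_t|\ge N^2\}$. Let $J$ be an interval of length $l$ with right endpoint $\log r\le\log\sqrt N$. The set $\{t\le T:\log|M_t|\in J\}$ is covered by non-overlapping stochastic intervals, called sojourns, with the following properties. Their expected number is at most $C_Kg_0$. The expected total increase of $L$ on them is at most $C_Kg_0(1+l+r^2)$, and that of $A$ is at most $C_Kg_0(\log N+l+r^2)$.
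\end{lemma}

\begin{proof}
Cut $[0,T]$ at the successive times when $\log|M|$ hits an integer different from the last one hit. By the upcrossing inequality and Lemma \ref{pot}, the expected number of pieces that start at a given integer $j\le\log\sqrt N+1$ is at most $C_Kg_0$. A sojourn is a maximal string of pieces that start within distance 1 from $J$. Each sojourn begins at time 0, or with the first complete piece, or at one of the two extreme integers. This bounds their number. Lemma \ref{step} bounds the increase of $L$ piece by piece, and Lemma \ref{loc}(ii) bounds the increase of $A$ sojourn by sojourn.
\end{proof}

Let $\mathcal N$ be a standard planar Gaussian vector. For $x\ne0$ put
\begin{equation}\label{k}
k_t(x)=\E\log|x+\sqrt{2t}\,\mathcal N|-\log|x|=\int_0^te^{-|x|^2/(4s)}\frac{ds}{2s},
\qquad\text{so that }\int_\C k_t=2\pi t .
\end{equation}

\begin{lemma}\label{pair}
Suppose that $|X_0|\le N$ and $M_0/\sqrt N\to x\ne0$. Let $V_s=\log^+(\eta\sqrt N/|M_{\sigma_{Ns}}|)$ and $\chi_s=V_s\wedge2\eta\sqrt N$. For every $t>0$,
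\[
\lim_{\eta\to0}\limsup_{N\to\infty}\E\chi_t=0
\qquad\text{and}\qquad
\lim_{N\to\infty}\E\log^+(1/|M_{\sigma_{Nt}}|)=k_t(x).
\]
\end{lemma}

\begin{proof}
We first bound $\E\int_0^t\chi_s\,ds$. The event that $|X|$ reaches $N^2$ is negligible by Lemma \ref{loc}(iii). Apply Lemma \ref{soj} to the unit intervals that cover $[0,\log(\eta\sqrt N)]$; they contribute at most $C\eta^2+o(1)$. By the same lemma, the interval $[-\sqrt N,0]$ contributes at most $C\eta$. So does $(-\infty,-\sqrt N)$, which has probability at most $C/\sqrt N$ at each time, by Lemma \ref{pot}. Thus $\E\int_0^t\chi_s\,ds\le C\eta+o(1)$.

For $\eta<|x|$ and large $N$, the martingale property gives $\E V_s=\E\log(|M_{\sigma_{Ns}}|\vee\eta\sqrt N)-\log|M_0|$. By Lemma \ref{IP} and \eqref{osc}, this converges to $k_s(x)$ when $N\to\infty$ and then $\eta\to0$. The processes $V$ and $V-\chi$ are submartingales, being convex functions of $\log|M|$. Hence for $t-\eps\le s\le t$,
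\[
\E\chi_t\le\E\chi_s+\E V_t-\E V_{t-\eps}.
\]
Averaging over $s$, we see that the first double limit is at most $k_t(x)-k_{t-\eps}(x)$, for every $\eps>0$. The second claim follows because $0\le V_t-\log^+(1/|M_{\sigma_{Nt}}|)\le\chi_t$.
\end{proof}

\section{Three grains}\label{three}

For three grains let
\[
\rho=\Big(\sum_{i<j}|M^{ij}|^2\Big)^{1/2},\qquad Q=\sum_{i<j}\log\frac{\rho}{|M^{ij}|}\ge0,\qquad\Gamma=\frac{3+Q}\rho .
\]
For two grains, $\E\log^+(1/|M_T|)$ can be of order 1 however large $|M_0|$ is. For three grains there is a gain of a full power of the distance.

\begin{lemma}\label{tri}
For every finite stopping time $T$, we have $\E\log^+(3/\rho_T)\le C\Gamma_0$.
\end{lemma}

\begin{proof}
The function $\log\rho$ is convex in the three local martingales $\log|M^{ij}|$. Let $v$ be their sum. The expression $\log\Gamma=\log(3+3\log\rho-v)-\log\rho$ is concave in $(\log\rho,v)$ and non-increasing in $\log\rho$ on $\{Q\ge0\}$. Hence $\log\Gamma$ is a local supermartingale.

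For a small $\eps>0$ let $\Lambda(x)=x$ for $x\le\eps$ and $\Lambda(x)=\eps(1+\log(x/\eps))$ for $x\ge\eps$. This function is increasing and concave, hence subadditive, and $\Lambda(x)\le x$. We will show that $\Lambda(\Gamma)$ is a supermartingale along a suitable sequence of stopping times. By translation we may assume at each stage that one grain starts at the origin.

{\it Step 1}. We claim that for every $\alpha>0$ there is $Q_*$ such that the following holds for all small $\eps$. If $Q_0\ge Q_*$ and $\Gamma_0\le\sqrt\eps$, there is a finite stopping time $S$ with $\E\Lambda(\Gamma_S)\le\alpha\Gamma_0$ and $\rho\ge\rho_0/2$ on $[0,S]$.

Let $\beta\in(0,1/100)$ and $R=\beta\rho_0$, and put $V=\log(R/|M|)$ for the closest pair. If $Q_*$ is large and $\eps$ is small, then $2\le V_0\le Q_0\le R/2$ and $\rho_0$ is as large as we wish. Let $S$ be the first time when $V=1$, or $V=R$, or $O=\rho_0/100$. Up to this time, $\rho$ and the two larger distances are comparable to $\rho_0$, so
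\[
\Gamma_S\le C\big(V_S+\log(1/\beta)\big)/\rho_0 .
\]
We have $\P(V_S=R)\le V_0/R$. Lemma \ref{wt}(b) gives $\E(V_S;O_S=\rho_0/100)\le CV_0\beta^2$. Therefore
\[
\E\Lambda(\Gamma_S)\le C\Gamma_0\Big(\frac{\log(1/\beta)}{Q_*}+\frac{\Lambda(C\beta)}\beta+\beta^2\Big).
\]
Choose $\beta$, then $Q_*$, then $\eps$. The claim follows because $\Lambda(C\beta)\to0$ as $\eps\to0$.

{\it Step 2}. We claim that if $\eps$ is small and $\Gamma_0\le2\eps$, there is a finite stopping time $S$ with $\E\Lambda(\Gamma_S)\le\Gamma_0/2\le\Lambda(\Gamma_0)$ and $\rho>3$ on $[0,S]$.

Let $K$ be a large constant. Take $\alpha=1/(4K(1+\log K))$ and the corresponding $Q_*$. Step 1 covers the case $Q_0\ge Q_*$. Otherwise let $S'$ be the first time when $\rho\in\{\rho_0/K,K\rho_0\}$ or $Q=Q_*$. Up to time $S'$ the process $Q+3\log(K\rho_0/\rho)$ is a local martingale that dominates $Q$. So $\E(3+Q_{S'})\le(3+Q_0)(1+\log K)$, and
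\[
\E\Gamma_{S'}\le K(1+\log K)\Gamma_0,\qquad\E(\Gamma_{S'};\rho_{S'}=K\rho_0)\le K^{-1}(1+\log K)\Gamma_0 .
\]
For the exit through $\rho_0/K$ we apply Lemma \ref{IP} with $N=\rho_0^2$. The convergence is uniform because the rescaled initial configurations lie in a compact set of triples of distinct points. In the limit, the centered configuration is a four-dimensional Brownian motion, $\rho$ is proportional to its norm, and $Q$ is an integrable function of its direction. From radius 1, the hitting measure of the sphere of radius $1/K$ is at most $CK^{-2}$ times the uniform probability. Apply this to the bounded function $3+Q\wedge Q_*$ at the exit time of $\rho$. For small $\eps$ we get
\[
\E(\Gamma_{S'};\rho_{S'}=\rho_0/K)\le CK^{-1}\Gamma_0,
\]
with $C$ independent of $K$ and $Q_*$. Fix $K$ so that the two exits of $\rho$ contribute at most $\Gamma_0/4$, and let $S=S'$ on these events. If $Q_{S'}=Q_*$ then $\Gamma_{S'}\le\sqrt\eps$ for small $\eps$, and we continue with Step 1. This contributes at most $\alpha\E\Gamma_{S'}\le\Gamma_0/4$.

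{\it Step 3}. Run the process in stages. If $\Gamma\le2\eps$, use the stopping time of Step 2. If $\Gamma>2\eps$, wait until $\Gamma=\eps$; during such a stage $\Lambda(\Gamma)$ is a non-negative local supermartingale. Stages do not accumulate, because in each of them one of finitely many continuous processes moves by a definite amount. Let $T'=T$ if $T$ falls in a stage of the second kind, and otherwise let $T'$ be the end of the current stage. By Fatou's lemma, $\E\Lambda(\Gamma_{T'})\le\Lambda(\Gamma_0)\le\Gamma_0$. If $\rho_T<3$ then $T'=T$ and $\Lambda(\Gamma_T)\ge\eps\log(3/\rho_T)$.
\end{proof}

\begin{lemma}\label{tri2}
Let $K\ge1$ and $R\ge100K$. Suppose that $|X^1_0|\le R^4$ and $R/K\le|M^{12}_0|\le KR$. Then for $T=\sigma_{R^2}$,
\[
\E\log^+(3/\rho_T)\le\frac{C_K}R\Big(g(|M^{13}_0|/R)+g(|M^{23}_0|/R)\Big).
\]
\end{lemma}

\begin{proof}
If $\rho_0\le100KR$, this follows directly from Lemma \ref{tri}. Otherwise $|M^{13}_0|$ is comparable to $\rho_0$. If $\rho_0>R^2$, Lemma \ref{pot} for the pair $1,3$ gives the bound $C(R/\rho_0)^4$, which suffices. In the remaining case let $S$ be the first time when $O=\rho_0/100$. If $\rho_T<3$ then $S\le T$. With $W$ as in Lemma \ref{wt}, we have $\Gamma_S\le C(W_S+\log(\rho_0/R))/\rho_0$, and part (a) of that lemma gives $\E(W_S;S\le T)\le C_KR^2/\rho_0^2$. Lemma \ref{tri} applied at time $S$ yields the bound $C_KR^2\rho_0^{-3}\log(\rho_0/R)$.
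\end{proof}

\section{Rate of coagulation}\label{rate}

From now on $B_0=0$ and $\lambda>0$. A starting point $z$ may depend on $N$, provided that $z/\sqrt N$ converges. Integrals over starting points are taken over the exterior of the unit disc. We rescale by putting $\calG_t=\calF_{\sigma_{Nt}}$ and
\[
y^z_t=\frac{Y^z_{\sigma_{Nt}}}{\sqrt N},\qquad
h^{zw}_t=-\frac{\log|M^{zw}_{\sigma_{Nt}}|}{\sqrt N},\qquad
m^z_t(h)=\frac{|\{w:h^{zw}_t>h\}|}{\sqrt N}.
\]
We will use a small depth $\eta>0$. Limits are taken first as $N\to\infty$ and then as $\eta\to0$, and ``w.h.p.'' means with probability tending to 1 in this sense. W.h.p., $|X^z|\le N$ during any bounded interval of rescaled time. So the previous lemmas may be applied conditionally on $\calG_t$.

\begin{lemma}\label{macro}
Fix $t\ge0$. The following limits hold in probability.

(i) $N^{-1}\int\varphi(y^w_t)\,dw\to\int\varphi$ for continuous $\varphi$ with $|\varphi(x)|\le Ce^{-|x|}$.

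(ii) $N^{-1}\int_{\{h^{zw}_t\le\eta\}}k(y^w_t-y^z_t)\,dw\to\int k$ if $k$ is continuous off 0 and $|k(x)|\le Cg(|x|)$.

Moreover, $\E m^z_t(h)\le C/h$.
\end{lemma}

\begin{proof}
Substitute $w=z+\sqrt Nx$. By \eqref{osc}, \eqref{MU} and Lemma \ref{pot}, $\E e^{-|y^w_t|}$ decays faster than any power of $|x|$, and $\E g(|y^w_t-y^z_t|)\le Cg(|x|)$, uniformly in $N$. These bounds justify dominated convergence in $x$, here and below. The second one gives the estimate for $\E m^z_t(h)$. Part (i) follows by computing the first two moments with Lemma \ref{IP}. It implies (ii) for $k$ with compact support away from 0. The contribution from a neighborhood of infinity is small by dominated convergence. It remains to consider the $w$ with $|y^w_t-y^z_t|\le\eta$ and $h^{zw}_t\le\eta$. For these, $g(|y^w_t-y^z_t|)\le1+\log(1/\eta)+\chi_t$, and we apply (i) and Lemma \ref{pair}.
\end{proof}

Fix $z$, $t\ge0$ and a time step $\tau\in(0,1)$, and let $\delta=\tau^{1/4}$. We write $m^z_{t+\tau}(h)=\old(h)+\new(h)$, where $\old(h)$ counts the grains $w$ with $h^{zw}_t>\eta$ and $\new(h)$ counts the others. Let $\Delta_s$, $0\le s\le\tau$, be the rescaled process $S^z$ of Lemma \ref{IP}, constructed afresh from time $\sigma_{Nt}$. Put
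\[
H(h)=\max\Big(h-\Delta_\tau,\,-\min_{s\le\tau}\Delta_s\Big).
\]
This is the Skorokhod reflection formula for the time reversal of $\Delta$. So in the limit, given $\calG_t$, the variable $H(h)$ has the law at time $\tau$ of reflected Brownian motion on $[0,\infty)$ with variance parameter $\kappa$, started from $h$.

\begin{lemma}\label{old}
For every $h>0$, we have $\E\big|e^{-\lambda\old(h)}-e^{-\lambda m^z_t(H(h))}\big|\to0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$ and condition on $\calG_t$. Consider $w$ with $h^{zw}_t>\eta$. By Lemma \ref{lin} and Doob's inequality, $h^{zw}_{t+s}-h^{zw}_t$ stays within $\eps$ of $\Delta_s$ until $h^{zw}$ hits $N^{-1/4}$, except on an event of probability $o(1)$. After such a hit, $h^{zw}_{t+\tau}>h$ has probability $o(1)$, by Lemma \ref{pot}. Both bounds are uniform in $w$, and $m^z_t(\eta)$ is tight. So up to an error that tends to 0 in probability,
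\[
m^z_t\big((H(h)+2\eps)\vee\eta\big)\le\old(h)\le m^z_t\big((H(h)-2\eps)\vee\eta\big).
\]
The function $e^{-\lambda m^z_t(\cdot)}$ is monotone, bounded and $\calG_t$-measurable, and the limiting conditional law of $H(h)$ has a bounded density. Let $\eps\to0$.
\end{proof}

The effect of the newcomers is measured by
\[
d(h)=e^{-\lambda\old(h)}-e^{-\lambda m^z_{t+\tau}(h)}\in[0,1],\qquad D=\int_0^\delta d(h)\,dh\le\delta .
\]
Let $f(m)=\int_0^\lambda e^{-sm}ds$. Below, $o(\tau)$ denotes a deterministic quantity that depends only on $\tau$ and $\lambda$. The following lemma is the core of the proof.

\begin{lemma}\label{key}
There are continuous kernels $\wt k_\tau\ge0$, supported in $\calB(0,\delta)$ and with $\int\wt k_\tau=2\pi\tau+o(\tau)$, such that w.h.p.
\begin{gather}
\E\Big(\int_\delta^\infty d(h)\,dh\Bigm|\calG_t\Big)\le o(\tau),\label{tail}\\
\Pi(\eta)-o(\tau)\le\E(D\mid\calG_t)\le\Pi(3\delta)+o(\tau),\label{flux}
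\end{gather}
where
\[
\Pi(h)=e^{-\lambda m^z_t(h)}\,\frac1N\int\wt k_\tau(y^w_t-y^z_t)\,f(m^w_t(h))\,dw .
\]
In particular, $\E(D\mid\calG_t)\le2\pi\lambda\tau+o(\tau)$ w.h.p.
\end{lemma}

\begin{proof}
In this proof $\E$ denotes expectation given $\calG_t$, and $R=\sqrt{\tau N}$.

{\it Step 1}. Let $\ell^w=\sqrt N(h^{zw}_{t+\tau})^+$. Since $d(h)=\new(h)\,e^{-\lambda\old(h)}f(\new(h))$, Fubini's theorem gives
\[
\int_0^\infty d(h)\,dh=\frac1N\int_{\{h^{zw}_t\le\eta\}}I^w\,dw,\qquad
I^w=\sqrt N\int_0^{\ell^w/\sqrt N}e^{-\lambda\old(h)}f(\new(h))\,dh\le\lambda\ell^w .
\]
By Lemma \ref{pot}, $\E\ell^w\le Cg(|y^w_t-y^z_t|)$. By Lemma \ref{pair}, $\E\ell^w-k_\tau(y^w_t-y^z_t)\to0$, uniformly when $y^w_t-y^z_t$ is in a compact subset of $\C\setminus\{0\}$.

Let $\theta_K$ be a continuous function with values in $[0,1]$, equal to 1 on $[2/K,K/2]$ and to 0 off $[1/K,K]$. Put $\wt k_\tau(x)=k_\tau(x)\theta_K(|x|/\sqrt\tau)$. By Lemma \ref{macro}(ii), inserting the factor $\theta_K(|y^w_t-y^z_t|/\sqrt\tau)$ in the integral over $w$ changes its expectation by at most $\lambda\int(k_\tau-\wt k_\tau)+o(1)$. By \eqref{k}, this is $o(\tau)$ if $K=K(\tau)\to\infty$ as $\tau\to0$.

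So we consider only $w$ with $R/K\le|M^{zw}_{\sigma_{Nt}}|\le KR$. These form a set of area at most $CK^2\tau N$, w.h.p. We will estimate $\E I^w$ with errors $C_K\tau^{1/2}+o(1)$. Their total is $o(\tau)$ if $K(\tau)$ grows slowly enough.

{\it Step 2}. Let $v$ be a grain within distance 3 from $z$ or $w$ at time $\sigma_{Nt}$. Let $F^{wv}$ be the event that the oscillation $O$ of the family $z,w,v$ reaches $\delta\sqrt N/2$ during the step. Define $F^w\subset F^{wv}$ in the same way for the pair $z,w$. Stop when this level is reached, and apply Lemmas \ref{pot} and \ref{wt}(a). We get
\begin{equation}\label{bad}
\E(\ell^w;F^w)\le\E(\ell^w;F^{wv})\le C_K\frac{R^2}{\delta^2N}=C_K\tau^{1/2}.
\end{equation}
Off $F^w$ we have $h^{zw}_{t+\tau}\le\delta/2$. This proves \eqref{tail}, and it remains to show that $\E\int_0^\infty d(h)\,dh$ satisfies the bounds in \eqref{flux}.

{\it Step 3}. We prove the upper bound. Let $p_1$ be the fraction of the set $\{v:h^{zv}_t>3\delta\}$ on which $F^{wv}$ occurs. Let $p_2$ be the same fraction for $\{v:h^{wv}_t>3\delta\}$. By \eqref{bad} and Fubini's theorem, $\E(\ell^wp_i)\le C_K\tau^{1/2}$.

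Suppose that $F^{wv}$ does not occur and $h<h^{zw}_{t+\tau}-N^{-1/2}$. A grain $v$ in the first set has $h^{zv}_{t+\tau}>2\delta$, so it is counted in $\old(h)$. A grain $v$ in the second set has $h^{zv}_t<0$ and $h^{wv}_{t+\tau}>2\delta$. At the end of the step $|M^{zv}|\le2|M^{zw}|$, so $v$ is counted in $\new(h)$. Thus, off $F^w$,
\[
\old(h)\ge(1-p_1)\,m^z_t(3\delta),\qquad\new(h)\ge(1-p_2)\,m^w_t(3\delta).
\]
By convexity, $e^{-s(1-p)m}\le e^{-sm}+p$. Hence
\[
I^w\le\ell^we^{-\lambda m^z_t(3\delta)}f(m^w_t(3\delta))+\lambda\ell^w(p_1+p_2+\bone_{F^w})+\lambda\bone_{\{\ell^w>0\}}.
\]
The last term accounts for the omitted values of $h$, and its expectation tends to 0 by Lemma \ref{IP}. This gives the upper bound.

{\it Step 4}. We prove the lower bound. We have $\old(h)\le m^z_t(\eta)$ and $\new(h)\le m^w_t(\eta)+n^w(h)$, where
\[
n^w(h)=N^{-1/2}\big|\{v\in\mathcal V:h^{zv}_{t+\tau}>h\}\big|,\qquad\mathcal V=\{v:h^{zv}_t\le\eta,\ h^{wv}_t\le\eta\}.
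\]
The function $f$ is decreasing and $\lambda^2$-Lipschitz. If $h^{zw}$ and $h^{zv}$ both exceed $h$, the triple $z,w,v$ has $\rho\le3e^{-h\sqrt N}$. Therefore
\[
I^w\ge\ell^we^{-\lambda m^z_t(\eta)}f(m^w_t(\eta))-\frac{\lambda^2}{\sqrt N}\int_{\mathcal V}\log^+\big(3/\rho_{\sigma_{N(t+\tau)}}\big)\,dv .
\]
By Lemma \ref{tri2}, the expectation of the last term is at most $C_K\tau^{-1/2}(J^z+J^w)$, where
\[
J^w=\frac1N\int_{\{h^{wv}_t\le\eta\}}g\big(|y^v_t-y^w_t|/\sqrt\tau\big)\,dv .
\]
Lemma \ref{macro}(ii) shows that $J^z$, and $J^w$ for each $w=z+\sqrt Nx$, converge in probability to $\tau\int_\C g(|x|)\,dx$. By dominated convergence, the $w$ under consideration for which $J^w$ exceeds twice this limit form a set of area $o(N)$. We discard them, which is harmless because $\E\ell^w\le C_K$. For the other $w$ the error is at most $C_K\tau^{1/2}$.
\end{proof}

\section{The limit equation}\label{limit}

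\begin{proof}[Proof of Theorem \ref{T1}]
Let $p_s(x)$ be the planar heat kernel and let $q_s(h)=2(2\pi\kappa s)^{-1/2}e^{-h^2/(2\kappa s)}$. Since $c_*=\sqrt{2\pi/\kappa}$, equation \eqref{u} can be written as
\begin{equation}\label{u2}
1-u(T,h,\lambda)=2\pi\int_0^Tq_{T-t}(h)\,u(t,0,\lambda)\int_0^\lambda u(t,0,s)\,ds\,dt .
\end{equation}

{\it Step 1}. Fix a dyadic rational $T>0$ and a smooth $G$ with compact support in $\C\times(0,\infty)$. Let $G_t=P_{T-t}G$, where $P$ is the symmetric semigroup of a planar Brownian motion and an independent reflected Brownian motion with variance parameter $\kappa$. The functions $G_t$ and their first derivatives are bounded by $Ce^{-|x|-h}$, and
\[
G_t(x,0)=\iint G(x',h)\,p_{T-t}(x'-x)\,q_{T-t}(h)\,dx'\,dh .
\]
Let $\tau=2^{-j}$. Sums over $t$ will run over the multiples of $\tau$ in $[0,T)$. Put
\[
\Psi^z_t=\int_0^\infty G_t(y^z_t,h)\big(1-e^{-\lambda m^z_t(h)}\big)\,dh,
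\]
and note that $\Psi^z_0\to0$. By Lemma \ref{old}, up to an error that tends to 0 in probability,
\begin{equation}\label{inc}
\Psi^z_{t+\tau}-\Psi^z_t=\mathcal T^z+\int_0^\infty G_{t+\tau}(y^z_{t+\tau},h)\,d(h)\,dh,
\end{equation}
where
\[
\mathcal T^z=\int_0^\infty G_{t+\tau}(y^z_{t+\tau},h)\big(1-e^{-\lambda m^z_t(H(h))}\big)\,dh-\Psi^z_t .
\]
All terms are bounded by $C(e^{-|y^z_t|}+e^{-|y^z_{t+\tau}|})$, so we may integrate over $z$ using dominated convergence.

We have $\E(\mathcal T^z\mid\calG_t)\to0$ in probability, by Lemma \ref{IP} and the symmetry of $P_\tau$. The dependence of $m^z_t(\cdot)$ on $N$ causes no difficulty, since this function is monotone and Helly's theorem applies. If $z/\sqrt N$ and $z'/\sqrt N$ have different limits, the independence in Lemma \ref{IP} gives in the same way $\E(\mathcal T^z\mathcal T^{z'}\mid\calG_t)\to0$. Hence $N^{-1}\int\mathcal T^zdz\to0$ in $L^2$.

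The last term of \eqref{inc} may be replaced with $G_t(y^z_t,0)D^z_t$, where $D^z_t$ is the variable $D$ of Section \ref{rate}. After integration over $z$, the error has limiting mean $o(\tau)$. Indeed, the part with $h>\delta$ is covered by \eqref{tail}. The event $|y^z_{t+\tau}-y^z_t|>\delta$ has limiting probability $o(\tau)$. The rest is at most $C\delta e^{-|y^z_t|}D^z_t$.

Let $\Theta_t=N^{-1}\int G_t(y^z_t,0)D^z_t\,dz$. By Lemmas \ref{macro}(i) and \ref{key}, w.h.p.\ $\E(\Theta_t^2\mid\calG_t)\le C\delta\tau$. So $\sum_t(\Theta_t-\E(\Theta_t\mid\calG_t))$ is a martingale whose bracket is at most $C\delta$ w.h.p. We conclude that
\begin{equation}\label{sum}
\frac1N\int\Psi^z_T\,dz-\sum_t\frac1N\int G_t(y^z_t,0)\,\E(D^z_t\mid\calG_t)\,dz\to0
\end{equation}
in probability, when $N\to\infty$, $\eta\to0$ and $\tau\to0$, in this order.

{\it Step 2}. Define random measures on $\C\times(0,\infty)\times[0,\infty]$ by
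\[
\Xi^N_t(F)=\frac1N\iint F(y^z_t,h,m^z_t(h))\,dh\,dz .
\]
By Lemma \ref{macro}(i), their projections on the first two coordinates converge to Lebesgue measure. So every sequence of values of $N$ has a subsequence along which the $\Xi^N_t$ converge in distribution, in the vague topology, jointly for all dyadic $t$. Write the limits as $dx\,dh\,\pi_t(x,h,dm)$, and let $v_t(x,h,\lambda)=\int e^{-\lambda m}\pi_t(x,h,dm)$.

By \eqref{sum} and the last claim of Lemma \ref{key}, a.s.,
\[
\Big|\iint G\,(1-v_T)\,dx\,dh\Big|\le2\pi\lambda\int_0^T\!\!\int_\C|G_t(x,0)|\,dx\,dt .
\]
Take for $G$ the difference of two translates of a mollifier, from a countable dense family. We see that $v_T(\cdot,\cdot,\lambda)$ has a version such that
\begin{equation}\label{mod}
|v_T(x,h,\lambda)-v_T(x',h',\lambda)|\le2\pi\lambda\int_0^T\!\!\int_\C|p_s(x-\xi)q_s(h)-p_s(x'-\xi)q_s(h')|\,d\xi\,ds .
\end{equation}
This is a deterministic modulus of continuity, valid up to $h=0$, and uniform for bounded $T$ and $\lambda$.

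Now let $G\ge0$ and insert \eqref{flux} in \eqref{sum}. By monotonicity, in the upper bound we may replace each of the two factors evaluated at depth $3\delta$ with its average over $[3\delta,4\delta]$. In the lower bound we average over $[\eta/2,\eta]$. The resulting bounds are functionals of the $\Xi^N_t$ that pass to the limit. By \eqref{mod} they agree up to $o(\tau)$ per step. Therefore
\begin{equation}\label{v}
\iint G\,(1-v_T)\,dx\,dh=\lim_{\tau\to0}2\pi\tau\sum_t\int_\C G_t(x,0)\,v_t(x,0,\lambda)\int_0^\lambda v_t(x,0,s)\,ds\,dx
\end{equation}
in probability. Along a subsequence of values of $\tau$ this holds a.s., for a countable dense family of $(G,T,\lambda)$.

Fix $\lambda_0$. Let $e(T)$ be the supremum of $|v_t(x,h,\lambda)-u(t,h,\lambda)|$ over $x$, $h$, $\lambda\le\lambda_0$ and dyadic $t\le T$. The function $e$ is locally bounded and non-decreasing, so its left Riemann sums are bounded by the corresponding integrals. Comparing \eqref{v} with \eqref{u2}, we obtain
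\[
e(T)\le C\int_0^T(T-t)^{-1/2}e(t)\,dt .
\]
Hence $e=0$. The limit is deterministic and does not depend on the subsequence, so the $\Xi^N_t$ converge in probability. By monotonicity in $h$ and continuity of $u$, for every $h>0$, dyadic $t$ and continuous $\varphi$ with compact support,
\begin{equation}\label{LLN}
\frac1N\int\varphi(y^z_t)\,e^{-\lambda m^z_t(h)}\,dz\to u(t,h,\lambda)\int\varphi\quad\text{in probability}.
\end{equation}

{\it Step 3}. We now follow a single grain $z$. For later use we allow killing. Let $\gamma\in\{0,1\}$. Let $E_t$ be the sure event if $\gamma=0$, and let $E_t=\{\sigma_{Nt}\le e^{2N}\}$ if $\gamma=1$. In the second case, \eqref{KR} shows that $\P(E_t)\to e^{-t}$ and that $\P(e^{2N}/2<\sigma_{Nt}\le e^{2N})\to0$. Another application of \eqref{KR}, at time $\sigma_{Nt}$, gives
\begin{equation}\label{haz}
\P(E_{t+\tau}\mid\calG_t)-e^{-\gamma\tau}\bone_{E_t}\to0\quad\text{in }L^1 .
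\end{equation}
We claim that for dyadic $t$ and $h>0$,
\begin{equation}\label{tag}
e^{\gamma t}\E\big(e^{-\lambda m^z_t(h)};E_t\big)\to u(t,h,\lambda).
\end{equation}
By Helly's theorem we may assume that the left hand side converges to some $w_t(h)$, for all dyadic $t$ and almost all $h$. Use \eqref{inc} with a test function $G$ that depends only on $h$. As in Step 1,
\[
\E(\Psi^z_{t+\tau}-\Psi^z_t;E_t)=G_t(0)\E(D;E_t)+o(\tau)+o(1).
\]
Since $m^z_t(\cdot)$ is monotone and $|H(h)-h|\le\sup|\Delta|$, formula \eqref{inc} also gives
\[
|\Psi^z_{t+\tau}-\Psi^z_t|\le C\Big(\delta+1\wedge\sup|\Delta|+\int_\delta^\infty e^{-h}d(h)\,dh\Big)+o(1).
\]
The event $E_t\setminus E_{t+\tau}$ has limiting probability at most $\tau$, and $\{\sup|\Delta|>\delta\}$ has limiting probability $o(\tau)$. In view of \eqref{tail}, the increment contributes only $o(\tau)$ on $E_t\setminus E_{t+\tau}$. Using \eqref{haz} and summing over $t$, we get
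\[
\int G\,(1-w_T)\,dh=\sum_te^{\gamma t}G_t(0)\E(D^z_t;E_t)+o(1),
\]
in the iterated limit. As in Step 2, this implies that $w_T$ has a modulus of continuity on $[0,\infty)$, uniform for bounded $T$. By \eqref{LLN} and the tightness of $y^z_t$, the integral in the definition of $\Pi(h)$ converges to $\int\wt k_\tau\cdot\int_0^\lambda u(t,h,s)\,ds$. So \eqref{flux} yields
\[
\int G\,(1-w_T)\,dh=\lim_{\tau\to0}2\pi\tau\sum_tG_t(0)\,w_t(0)\,\psi_t(\lambda).
\]
The comparison with \eqref{u2} used in Step 2 now proves \eqref{tag}.

{\it Step 4}. Uniqueness in \eqref{psi} gives $\psi_t(\lambda)=t^{-1/2}\psi_1(\lambda\sqrt t)$, and so $u(t,h,\lambda)=u(1,h/\sqrt t,\lambda\sqrt t)$. By \eqref{tag} and continuity, $u(t,h,\cdot)$ is a limit of Laplace transforms, and it is continuous at $\lambda=0$. So it is the Laplace transform of a probability law on $[0,\infty)$. The mean of $\bm(1,0)$ is found by letting $\lambda\to0$ in \eqref{u}. If $p=\P(\bm(1,0)=0)$ then $\psi_s(\lambda)\ge p\lambda$ for all $s$. Then \eqref{psi} gives $2c_*p^2\lambda^2\le\lambda$ for all $\lambda$, so $p=0$. This proves (i).

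In (ii) and (iii) we may assume that $t=1$, after replacing $N$ with $Nt$. The variables $B_{\sigma_N}$ are tight and the limit law of $y^z_1$ has no atoms, so $|Z^z_{\sigma_N}|\ge2$ with probability tending to 1. By \eqref{MU}, the ratio $|M^{zw}|/|U^{zw}|$ is then in $[1/2,3/2]$ for all $w$. Thus $\mathcal M_N(X^z_{\sigma_N})$ lies between $m^z_1(h+\eps)$ and $m^z_1(h-\eps)$, for any $\eps>0$ and large $N$. Parts (ii) and (iii) follow from \eqref{tag} with $\gamma=0$ and from \eqref{LLN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose $h,\alpha>0$ so that $\P(\bm(1,2h)\le\alpha)$ and $\P(\bm(1,h/2)\ge1/\alpha)$ are small compared with $\eps$. By Theorem \ref{T1}(iii), with probability tending to 1, all points $x\in\calB(0,\sqrt N)$ outside a set of mass $\eps N/2$ satisfy
\[
\mu(\calB(x,e^{-2h\sqrt N}))\ge\alpha\sqrt N,\qquad\mu(\calB(x,e^{-h\sqrt N/2}))\le\sqrt N/\alpha .
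\]
A maximal $e^{-h\sqrt N}$-separated set of such points has at most $C\sqrt N/\alpha$ elements, and it provides the cover. On the other hand, a disc of radius $e^{-h\sqrt N}$ that contains such a point has mass at most $\sqrt N/\alpha$.
\end{proof}

\section{The usual clock}\label{usual}

\begin{proof}[Proof of Theorem \ref{T2}]
We denote the real time by $t_*=e^{2N}$ and keep the letter $t$ for the rescaled clock. Let $m_*(h)$ be defined like $m^z_t(h)$, but at time $t_*$. With probability tending to 1 we have $|Z^z_{t_*}|\ge e^{N/2}$. On this event $|M^{zw}|$ and $|U^{zw}|$ are comparable at time $t_*$ for all $w$, by \eqref{MU}.

{\it Step 1}. Let $h>0$ and $\delta<h/2$. We use the events $E_t$ with $\gamma=1$. On $E_t\setminus E_{t+\tau}$ the time $t_*$ falls in the step from $t$ to $t+\tau$, and
\[
m^z_t(h+\delta)-n\le m_*(h)\le m^z_t(h-\delta)+n .
\]
Here $n$ is $N^{-1/2}$ times the area of the set of $w$ for which, during this step, $h^{zw}$ visits $[h-\delta,\infty)$ and afterwards moves by at least $\delta$. By Lemma \ref{pot}, the grains that make such a visit have expected area at most $C\sqrt N/h$. By \eqref{osc}, the subsequent move has conditional probability at most $C(\tau/\delta^2)^4=C\tau^2$, as long as $|X^z|\le N$. Hence $\limsup_N\E(n\wedge1)\le C\tau^2/h$. Sum over the steps in $[0,T]$, using \eqref{haz} and \eqref{tag}. Then let $\tau\to0$ and $T\to\infty$. We obtain
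\[
\E e^{-\lambda m_*(h)}\to\int_0^\infty e^{-t}u(t,h,\lambda)\,dt=\E e^{-\lambda\bm(\mathcal E,h)} .
\]
The right hand side is continuous in $h\ge0$. This proves the theorem for $h>0$.

{\it Step 2}. For $h=0$ it remains to show that the set
\[
\mathcal Z=\big\{w:e^{-\eta\sqrt N}\le|M^{zw}_{t_*}|\le\eta N^{1/4}\big\}
\]
satisfies $|\mathcal Z|/\sqrt N\to0$ in probability, when $N\to\infty$ and then $\eta\to0$. Let $T$ be as in Lemma \ref{soj}. By \eqref{KR}, for large $K$ the event $F=\{t_*\le T,\ |Z^z_{t_*}|\ge e^{N/2}\}$ has probability close to 1.

Let $\varrho_1<\varrho_2<\dots$ be the successive times when $|Z^z|$ hits $2N$ after having hit $N$. Suppose that $F$ holds and $w\in\mathcal Z$, and let $\varrho_i$ be the last of these times before $t_*$. On $[\varrho_i,t_*]$ the earthworm stays at distance at least $N$ from the grain $z$, so this grain does not move. Neither does $w$, since at its last move it would be too close to $z$ to be touched. Hence $\log|M^{zw}_{\varrho_i}|$ belongs to
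\[
J=[-\eta\sqrt N-2,\ \log(\eta N^{1/4})+2].
\]
Also, after $\varrho_i$ the process $|Z^z|$ reaches $e^{N/2}$ before $N$. For each $i$, this has conditional probability at most $C/N$.

We count the times $\varrho_i$ that fall in the sojourns of Lemma \ref{soj} for this $J$. Let $f_N=N^{-2}\bone_{[N,2N]}$. By Brownian scaling, the integral of $f_N(|Z^z|)$ over $[\varrho_i,\varrho_{i+1}]$ exceeds $c$ with conditional probability at least $c$. By Lemma \ref{loc}(i), the expected number of the $\varrho_i$ in one sojourn is therefore at most $C\log N$ plus $C$ times the expected increase of $L^z$ on it. Lemma \ref{soj} gives
\[
\P(w\in\mathcal Z,\,F)\le\frac{C_K}N\,g\big(|M^{zw}_0|/\sqrt N\big)\big(\eta\sqrt N+\log N\big).
\]
Integrating over $w$, we obtain $\E(|\mathcal Z|;F)\le C_K(\eta\sqrt N+\log N)$, as required. The last statement of the theorem follows from the scaling in Theorem \ref{T1}(i).
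\end{proof}

\end{document}
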